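\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\subw}{\operatorname{subw}}
\DeclareMathOperator*{\med}{median}
\newcommand{\Supp}{\textnormal{\textsc{Support}}}
\newcommand{\Prune}{\textnormal{\textsc{Prune}}}
\newcommand{\List}{\textnormal{\textsc{List}}}
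\newcommand{\Verts}{\textnormal{\textsc{Vertices}}}
\newcommand{\Spar}{\textnormal{\textsc{Sparsify}}}

\title{Motif Sparsifiers in the Time Needed to List a Few Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{motif cut sparsifier} of a graph is a sparse reweighted subgraph in which every cut is crossed by almost the same weight of copies of a given pattern. Kapralov, Makarov, Silwal, Sohler and Tardos proved that $\tO(n/\e^2)$ edges suffice for all connected motifs on at most $r=O(1)$ vertices. Their algorithms either enumerate every copy or run in time $\tO(n^{\omega\lceil r/3\rceil})$.

We show that it is enough to be able to list $\tO(n/\e^2)$ colorful copies. Polylogarithmically many calls to such a procedure, and nearly linear additional time, give a sparsifier with $O(n\log n/\e^2)$ edges, even in the spectral sense. The running time becomes $\tO(m)$ for every tree motif, subquadratic in $m$ for every cycle, $m^{2\omega/(\omega+1)+o(1)}$ for triangles, and at most $n^{\omega\lfloor r/3\rfloor+(r\bmod 3)+o(1)}$ for all $r$-vertex motifs at once.

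We also prove a converse. In terms of $n$, and up to polylogarithmic factors, sparsifying for all $r$-vertex motifs at constant accuracy is equivalent to finding the vertices that lie in an $r$-clique. For general $\e$ it is equivalent to the following task with $t=n/\e^2$: given a graph with at most $t$ cliques of size $r$, delete all but $\tO(t)$ edges without destroying any of them.
\end{abstract}

\section{Introduction}

Motifs are small connected patterns in a network. Methods for higher-order clustering judge a cut by the number of motif copies that it separates~\cite{BGL16}. Kapralov, Makarov, Silwal, Sohler and Tardos~\cite{KMS22} showed that these numbers can be stored in a sparse graph. Give each copy the product of its edge weights. A reweighted subgraph is then an \emph{$\e$-motif cut sparsifier} if it preserves, within a factor $1\pm\e$, the weight of the copies crossing each cut.

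The main theorem of~\cite{KMS22} produces one sparsifier with $\tO(n/\e^2)$ edges for all connected motifs on at most $r$ vertices. It takes time
\[
\tO\big(\min\{T(r),\,n^{\omega\lceil r/3\rceil}\}\big),
\]
where $T(r)$ is the time to enumerate all copies and $\omega$ is the exponent of matrix multiplication. The two algorithms behind this bound keep $O(n\log^3n/\e^2)$ and $O(n\log^4n/\e^2)$ edges.

Both bounds on the time can far exceed the cost of finding a copy. A graph with $m$ edges may contain order $m^{r/2}$ paths on $r$ vertices, although one such path can be found in nearly linear time. A sparsifier is meant to speed up later computations, so we ask:
\begin{center}
How much time does it take to compute a motif sparsifier?
\end{center}

\paragraph{Listing a few copies is enough.}
Our first result replaces the time to enumerate all copies by the time to list about as many copies as the sparsifier has edges.

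\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Fix $r$ and a set of connected motifs on at most $r$ vertices. Every graph $G$ has a simultaneous $\e$-sparsifier for these motifs with $O(n\log n/\e^2)$ edges. It can be computed in nearly linear time plus polylogarithmically many calls to a procedure that lists the colorful copies of a motif in a colored subgraph of $G$. The procedure has to succeed only when there are $\tO(n/\e^2)$ such copies.
\end{theorem}

In fact the procedure need only report which edges lie in a copy. Known algorithms for this task give the bounds in Table~\ref{tab}, none of which depends on $\e$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Motifs (on $r$ vertices) & \cite{KMS22} & This paper\\ \hline
trees & $\min\{T(r),n^{\omega\lceil r/3\rceil}\}$ & $m$\\
triangles & $\min\{m^{3/2},n^\omega\}$ & $\min\{m^{2\omega/(\omega+1)},n^\omega\}$\\
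cycles & $\min\{T(r),n^{\omega\lceil r/3\rceil}\}$ & $m^{2-1/\lceil r/2\rceil}$\\
treewidth $k$ & $\min\{T(r),n^{\omega\lceil r/3\rceil}\}$ & $n^{k+1}$\\
all motifs, $r=4$ & $n^4$ & $n^{3.26}$\\
all motifs & $n^{\omega\lceil r/3\rceil}$ & $n^{\omega\lfloor r/3\rfloor+(r\bmod 3)}$
\end{tabular}
\caption{Running times for $m\ge n$, up to subpolynomial factors.}\label{tab}
\end{table}

\paragraph{A matching lower bound.}
Our second result identifies the time complexity of the problem solved in~\cite{KMS22}. It is an equivalence and uses no hardness conjecture.

\begin{theorem}[Informal version of Corollary~\ref{cor:cliques}]
Measure time in terms of $n$ and ignore polylogarithmic factors. For constant $\e$, computing an $\e$-sparsifier for all connected motifs on at most $r$ vertices is equivalent to finding all vertices that lie in an $r$-clique. For general $\e$, it is equivalent to reducing a graph with at most $n/\e^2$ cliques of size $r$ to $\tO(n/\e^2)$ edges while keeping all of these cliques.
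\end{theorem}

The same holds for each single motif that is a \emph{core}, meaning that all its endomorphisms are automorphisms. Cliques, odd cycles, tournaments, and directed paths and cycles are cores.

Three limitations remain. We do not determine the exact complexity for a single motif that is not a core. In terms of $m$, our lower bound is a one-way reduction from clique detection (Proposition~\ref{prop:sparse}). Finally, our sparsifiers are a factor $\log n$ larger than the lower bound $\Omega(n/\e^2)$ known for edges~\cite{ACK16} and triangles~\cite{JP26}.

\subsection{Related Work}

To our knowledge, the classical running times of~\cite{KMS22} have not been improved before. Jiang and Peng~\cite{JP26} gave a quantum algorithm for triangles. It lists all triangles first, so its running time grows with their number and reaches $n^3$ on dense graphs. Inserting their listing algorithm into our reduction gives quantum time $\tO(m+m^{3/4}\sqrt n/\e)$, however many triangles there are.

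\paragraph{Sparsification techniques.}
We keep the outer loop of~\cite{KMS22}, which repeatedly protects the critical edges and samples the rest. Our analysis of one round adapts the comparison with a Gaussian matrix series that Bansal, Svensson and Trevisan~\cite{BST19} used for hypergraphs. We estimate effective resistances along a chain of regularized Laplacians, as in~\cite{LMP13,KLM17}, using precision sampling~\cite{AKO11}.

\paragraph{Approximate counting and decision.}
Dell, Lapinskas and Meeks~\cite{DLM22} reduce approximate counting of small witnesses to colorful decision. Their reduction is adaptive and estimates one count. We need a count for each of many edges from one shared set of calls, and each call must contain few copies. Non-adaptive estimation for witnesses of size two was studied in~\cite{AMM22}. Our estimator nests the classical estimate of a sum by a randomly scaled maximum (see~\cite{Coh97}). It also uses color coding~\cite{AYZ95} and the recovery of witnesses by isolation~\cite{Sei95}.

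\paragraph{Reductions.}
The lower bound draws on three known ideas. Matchings can simulate the contraction of an edge of the pattern~\cite{Mar10}. Listing can be reduced to detection by successive refinement~\cite{DKPV20}. A cut sparsifier of a graph with degrees $O(1/\e^2)$ must retain many of its edges~\cite{ACK16,CKST19}.

\section{Technical Overview}

Weight each edge by the total weight of the motif copies containing it, and let $R$ denote effective resistance in the resulting graph. The importance of a copy is its weight times the sum of $R$ over its edges. The importance of an edge is the total importance of the copies containing it. These numbers sum to $O(n)$, so only $O(n/\eta)$ edges have importance above $\eta$. We show that all other edges can be sampled at rate $1/2$, with error $O(\sqrt{\eta\log n})$. The task is therefore to find a few important edges.

\subsection{Estimating degrees from short lists}

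Suppose the copies have total weight $Z$, and we want the weight through each edge that carries at least $Z/t$. Sampling the graph uniformly until about $t$ copies are expected does not work. The copies through an edge may share a further vertex, and then they all disappear together.

We give the vertices heavy-tailed random multipliers instead. A sum of nonnegative numbers is approximated by the median of several randomly scaled maxima. We apply this estimate to one vertex of the motif at a time and obtain a nested expression of medians and maxima. Whether such an expression exceeds a threshold depends only on which of its inputs exceed the threshold. At the thresholds that matter, only $\tO(t)$ inputs do so. Grouping edges by weight and vertices by multiplier places these inputs in polylogarithmically many subgraphs, each with $\tO(t)$ copies.

The importances also involve the resistances, which depend on the motif weights of all edges. We obtain them from the same estimator. Multiplying each edge by a rough resistance and a random scalar makes the heavy edges a spectral sample of the motif-weighted graph. The sample in turn gives better resistances.

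\subsection{Overview of the Lower Bound}

A sparsifier preserves the set of vertices that lie in a copy. This does not yet determine that set, because finding copies in a sparse graph may still be hard. However, the sparsifier has only $\tO(n)$ edges, so its edges can serve as the vertices of a new instance. In that instance two vertices of the motif have been chosen together. After $r-1$ such steps, all vertices of the motif have been chosen together, and we hold an explicit list of copies.

For small $\e$, we first split vertices so that each has $\tO(1/\e^2)$ edges of a given type that lie in copies. A sparsifier of accuracy slightly better than $\e$ must then retain edges that meet half of the copies. Deleting these edges and repeating finds all of them.

\section{Preliminaries}

Let $G=(V,E,w)$ be a directed graph without loops or parallel edges. It has $n$ vertices, $m$ edges and weights in $[1,W]$. Put $N=nW$. A \emph{motif} $M$ is a weakly connected directed graph with vertex set $[r]$, $r\ge2$, and edge set $F$. Put $s=|F|$. All proofs apply unchanged to undirected graphs and motifs.

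Constants may depend on $r$, and $\tO$ hides factors $(\log N)^{O(1)}$. ``With high probability'' means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

\begin{definition}[Embeddings and Instances]
An \emph{embedding} is an injection $\phi:[r]\to V$ that maps each $f\in F$ to an edge $\phi(f)\in E$. Its weight is $w(\phi)=\prod_{f\in F}w(\phi(f))$. Its image is an \emph{instance} of $M$, with the same weight. We write $\phi\ni e$ if $e=\phi(f)$ for some $f$.
\end{definition}

\begin{definition}[Motif Sparsifiers]
For $S\subseteq V$, let $\Val_{M,G}(S)$ be the total weight of the instances with vertices both in $S$ and outside $S$. For $x\in\R^V$, let
\[
Q_{M,G}(x)=\sum_\phi w(\phi)\,q_\phi(x),\qquad q_\phi(x)=\max_{i<j}\,(x_{\phi(i)}-x_{\phi(j)})^2 .
\]
A reweighted subgraph $G'$ of $G$ is an \emph{$(M,\e)$-cut sparsifier} if $\Val_{M,G'}(S)\in(1\pm\e)\Val_{M,G}(S)$ for all $S$. It is an \emph{$(M,\e)$-spectral sparsifier} if $Q_{M,G'}(x)\in(1\pm\e)Q_{M,G}(x)$ for all $x$.
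\end{definition}

Since $Q_{M,G}(\mathbf 1_S)=|\mathrm{Aut}(M)|\cdot\Val_{M,G}(S)$, spectral sparsifiers are cut sparsifiers.

\subsection{Colored Graphs}

\begin{definition}[Transversals]
An \emph{$M$-colored graph} is an unweighted graph $H$ with vertex classes $V_1,\dots,V_r$, in which every edge goes from $V_i$ to $V_j$ for some $(i,j)\in F$. The pair $(i,j)$ is the \emph{type} of the edge. A \emph{transversal} is an embedding $\phi$ with $\phi(i)\in V_i$ for all $i$. An edge is \emph{active} if it lies in a transversal.
\end{definition}

\begin{definition}[Search Problems]
The input is an $M$-colored graph on $n$ vertices. In the first three problems it comes with a parameter $t\ge n$ and the promise that there are at most $t$ transversals.
\begin{itemize}
\item \List: output all transversals.
\item \Supp: output the set of active edges.
\item \Prune: output a set of $\tO(t)$ edges that contains all active edges.
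\item \Verts: output the set of vertices that lie in a transversal.
\end{itemize}
\end{definition}

A solution to \List\ gives one to \Supp, which is also a solution to \Prune. Let $T_M(n,m,t)\ge n+m$ be a nondecreasing bound on the running time of some algorithm for \Supp.

Algorithms for these problems may be randomized. By repetition we may assume that a call errs with probability at most $N^{-c}$; for \Prune\ we take the union of the answers. Some of our calls will violate the promise. Such a call is stopped at its time bound, an oversized answer is discarded, and nothing else is assumed about it.

\section{Main Results}

\begin{theorem}\label{thm:main}
Fix $r$ and a set $\cM$ of motifs with at most $r$ vertices each. There is an algorithm that, given $G$ and $\e\in(0,1)$, computes with high probability a reweighted subgraph with $O(n\log n/\e^2)$ edges that is an $(M,\e)$-spectral sparsifier for every $M\in\cM$. It makes $\tO(1)$ calls to \Supp, on colored subgraphs of $G$ and with parameter $\tO(n/\e^2)$. Its running time is
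\[
\tO\Big(\sum_{M\in\cM}T_M\big(n,m,\tO(n/\e^2)\big)\Big).
\]
\end{theorem}

Every call can be answered by scanning a list of all instances in $G$, so this includes the enumeration bound of~\cite{KMS22} for polynomially bounded weights.

The \emph{shape} of a motif is its underlying simple undirected graph. Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix.

\begin{corollary}\label{cor:times}
Suppose $m\ge n$ and $W\le n^{O(1)}$. The sparsifier of Theorem~\ref{thm:main} can be computed in time
\begin{enumerate}
\item $\tO(m)$ if all shapes are trees, and $\tO(n^{k+1})$ if they have treewidth at most $k$;
\item $\tO(m^{\sigma})$ if all shapes have submodular width at most $\sigma$, and in particular $\tO(m^{2-1/\lceil r/2\rceil})$ for cycles;
\item $m^{2\omega/(\omega+1)+o(1)}$ if $r=3$;
\item $n^{\omega(a,b,c)+o(1)}$ for any $\cM$ and any positive integers with $a+b+c=r$, and in particular $n^{\omega\lfloor r/3\rfloor+(r\bmod3)+o(1)}$ for $r\ge3$;
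\item $\tO(m+m^{3/4}\sqrt n/\e)$ for the undirected triangle, in the quantum model of~\cite{JP26}.
\end{enumerate}
\end{corollary}

For $r=4$ we may use $\omega(1,1,2)<3.26$~\cite{LeG12}. The bound $\omega\le9/4$ from the recent preprint~\cite{Ope26} makes the exponent in item~3 at most $18/13$.

For the converse we use a weak form of sparsification. In the problem \Spar, the input is an unweighted graph and $\e\le1/2$, and the parameter is $t=n/\e^2$. The output, correct with high probability, is an $(M,\e)$-cut sparsifier with $\tO(t)$ edges.

Problem $A$ \emph{reduces} to problem $B$ if every instance of $A$ with $n$ vertices and parameter $t$ can be solved, with high probability, in time $\tO(n^2)$ plus $\tO(1)$ calls to $B$. Each call must have $\tO(n)$ vertices and parameter at most $\tO(t)$. We give \Verts\ the parameter $n$. Two problems are \emph{equivalent} if each reduces to the other.

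\begin{theorem}\label{thm:lower}
Let $M$ be a core.
\begin{enumerate}
\item[(a)] \Spar\ and \Prune\ are equivalent, over the whole range of the parameter $t$.
\item[(b)] For $t=\tO(n)$, the problems \Spar, \Prune, \Supp, \List\ and \Verts\ are all equivalent.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cliques}
Computing a simultaneous $\e$-cut sparsifier with $\tO(n/\e^2)$ edges for all motifs on at most $r$ vertices is equivalent to \Prune\ for the clique $K_r$ with $t=n/\e^2$. For $1/\e=\tO(1)$, it is equivalent to finding all vertices of an $n$-vertex graph that lie in an $r$-clique.
\end{corollary}

\begin{proposition}\label{prop:sparse}
The vertices that lie in an $r$-clique can be found in time $\tO(n+m)$ plus $\tO(1)$ calls to \Spar\ for $K_r$, with $\e=1/2$, on subgraphs of the input.
\end{proposition}

Thus a smaller exponent in Corollary~\ref{cor:times}(3) would improve the bound $m^{2\omega/(\omega+1)+o(1)}$ of Alon, Yuster and Zwick~\cite{AYZ97} for detecting a triangle.

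Section~\ref{sec:halve} analyzes one round of sampling, and Section~\ref{sec:loop} iterates it. Section~\ref{sec:critical} supplies the subroutine that finds the critical edges. Section~\ref{sec:lower} proves the lower bounds. Appendix~\ref{app} states the standard tools that we use.

\section{Overview and analysis of \textsc{Halve}}\label{sec:halve}

The procedure $\textsc{Halve}(G,E_+)$ leaves the edges of $E_+$ unchanged. It multiplies the weight of every other edge $e$ by $1+\sigma_e$, where the $\sigma_e$ are independent uniform signs, and deletes the edges of weight zero. We now describe which edges $E_+$ must contain.

Fix a motif $M$. For an edge $e=(u,v)$ let $b_e=\mathbf 1_u-\mathbf 1_v$.

\begin{definition}[Importance]\label{def:imp}
Let $a(e)=\sum_{\phi\ni e}w(\phi)$ and $L=\sum_e a(e)b_eb_e^\top$. Put $K=L+n^{-2}I$ and $R(e)=b_e^\top K^{-1}b_e$. The \emph{importance} of an edge $e$ is
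\[
\tau(e)=\sum_{\phi\ni e}w(\phi)\rho(\phi),\qquad\text{where}\quad\rho(\phi)=\sum_{f\in F}R(\phi(f)).
\]
An edge is \emph{$\eta$-critical} if $\tau(e)>\eta$.
\end{definition}

Note that
\begin{equation}\label{eq:trace}
\sum_e a(e)R(e)=\operatorname{tr}(LK^{-1})\le n .
\end{equation}

\begin{lemma}\label{lem:halve}
If $E_+$ contains all $\eta$-critical edges, then with high probability the graph $G'=\textnormal{\textsc{Halve}}(G,E_+)$ is an $(M,O(\sqrt{\eta\log n}))$-spectral sparsifier of $G$.
\end{lemma}

\begin{proof}
Let $\Phi_x=Q_{M,G'}(x)-Q_{M,G}(x)$ and $B=\{x:x^\top Kx\le1\}$. The edges of an embedding are distinct, so $\E\Phi_x=0$. Also $\Phi_0=0$.

For an index $k=(\phi,i,j)$ with $i<j$, put
\[
y_k=K^{-1/2}(\mathbf 1_{\phi(i)}-\mathbf 1_{\phi(j)}),\qquad A_k=\sqrt{w(\phi)/\rho(\phi)}\;y_ky_k^\top .
\]
With independent standard Gaussians $g_k$, consider the process $\Gamma_x=\sum_k g_k\,x^\top K^{1/2}A_kK^{1/2}x$. Its canonical metric $d$ satisfies
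\[
d(x,x')^2=\sum_{\phi}\frac{w(\phi)}{\rho(\phi)}\sum_{i<j}\Big((x_{\phi(i)}-x_{\phi(j)})^2-(x'_{\phi(i)}-x'_{\phi(j)})^2\Big)^2
\ge\sum_\phi\frac{w(\phi)}{\rho(\phi)}\big(q_\phi(x)-q_\phi(x')\big)^2 .
\]

We first compare the increments of $\Phi$ with $d$. Changing the sign $\sigma_e$ changes $\Phi_x-\Phi_{x'}$ by at most $c_e=2^s\sum_{\phi\ni e}w(\phi)|q_\phi(x)-q_\phi(x')|$. By Cauchy--Schwarz,
\[
c_e^2\le4^s\tau(e)\sum_{\phi\ni e}\frac{w(\phi)}{\rho(\phi)}\big(q_\phi(x)-q_\phi(x')\big)^2 .
\]
Edges outside $E_+$ have $\tau(e)\le\eta$, and an embedding has $s$ edges. Hence $\sum_{e\notin E_+}c_e^2\le4^ss\eta\,d(x,x')^2$. McDiarmid's inequality gives
\[
\Pr\big[|\Phi_x-\Phi_{x'}|>u\big]\le2\exp\Big(-\frac{2u^2}{4^ss\eta\,d(x,x')^2}\Big).
\]

Next we bound the Gaussian process. Since $M$ is connected, $\mathbf 1_{\phi(i)}-\mathbf 1_{\phi(j)}$ is a signed sum of fewer than $r$ distinct vectors $b_{\phi(f)}$. Therefore
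\[
\|y_k\|^2\le r\rho(\phi),\qquad y_ky_k^\top\preceq r\sum_{f\in F}K^{-1/2}b_{\phi(f)}b_{\phi(f)}^\top K^{-1/2}.
\]
Summing over $k$ gives $\sum_kA_k^2\preceq r^4K^{-1/2}LK^{-1/2}\preceq r^4I$. By Lemma~\ref{lem:matrix}(a), $\E\sup_B\Gamma_x\le r^2\sqrt{2\ln2n}$. For $x\in B$ and $z=K^{1/2}x$ we also have
\[
d(x,0)^2=\sum_k(z^\top A_kz)^2\le\sum_kz^\top A_k^2z\le r^4 .
\]
Lemma~\ref{lem:talagrand}, with $u=\Theta(\sqrt{\log n})$, now shows that $\sup_B|\Phi_x|=O(\sqrt{\eta\log n})$ with high probability. By homogeneity, $|\Phi_x|\le O(\sqrt{\eta\log n})\,x^\top Kx$ for all $x$.

Adding a vector of $\ker L$ to $x$ changes neither $Q_{M,G}(x)$ nor $Q_{M,G'}(x)$, because such a vector is constant on every instance. So we may assume $x\perp\ker L$. Every nonzero $a(e)$ is at least $1$, and hence every nonzero eigenvalue of $L$ is at least $n^{-2}$. Thus $x^\top Kx\le2x^\top Lx\le2s\,Q_{M,G}(x)$.
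\end{proof}

\section{Analysis of \textsc{RepeatedHalving}}\label{sec:loop}

The following lemma is proved in Section~\ref{sec:critical}. We call the procedure in part (a) \textsc{FindCritical}.

\begin{lemma}\label{lem:critical}
Let $\eta\in(0,1]$. Each of the following holds with high probability, using $\tO(n+m)$ time outside the calls. All calls are on colored subgraphs of $G$.
\begin{enumerate}
\item[(a)] With $\tO(1)$ calls to \Supp\ with parameter $\tO(n/\eta)$, one can find $O(n/\eta)$ edges that include all $\eta$-critical edges.
\item[(b)] With $\tO(1)$ calls to \Supp\ with parameter $\tO(n)$ and to \Prune\ with parameter $\tO(n/\eta)$, one can find $\tO(n/\eta)$ edges that include all $\eta$-critical edges.
\end{enumerate}
\end{lemma}

Choose $C_2$ so that the sets in part (a), taken over all $M\in\cM$, contain at most $C_2n/\eta$ edges in total. Let $C_3$ be a sufficiently large constant.

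\begin{algorithm}[H]
\caption{\textsc{RepeatedHalving}$(G,\cM,\e)$}
\begin{algorithmic}[1]
\State $m_*\gets C_3n\log n/\e^2$, \quad $\eta_*\gets\e^2/(C_3\log^3n)$
\While{$|E|>m_*$}
\State $\eta\gets\max\{2C_2n/|E|,\ \eta_*\}$
\State $E_+\gets\bigcup_{M\in\cM}\textsc{FindCritical}(G,M,\eta)$
\State $G\gets\textsc{Halve}(G,E_+)$
\EndWhile
\State \Return $G$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m_i$ and $\eta_i$ be the values of $|E|$ and $\eta$ in round $i$. We have $|E_+|\le m_i/2$ and $m_i\ge n$. By the Chernoff bound, $m_{i+1}\le\frac78m_i$ with high probability. So there are $O(\log n)$ rounds, and all weights stay in $[1,N^{O(1)}]$.

Lemma~\ref{lem:halve} applies in every round to every motif. The relative errors sum to
\[
O\Big(\sum_i\sqrt{\eta_i\log n}\Big)\le O\big(\sqrt{n\log n}\big)\sum_im_i^{-1/2}+O(\log n)\sqrt{\eta_*\log n}=O\big(\e/\sqrt{C_3}\big).
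\]
Here we used that the $m_i$ decrease geometrically and exceed $m_*$. For large $C_3$ the sum is at most $\e/2$, so the accumulated factor lies in $[1-\e,1+\e]$. The output has at most $m_*$ edges. Since $\eta_i\ge\eta_*$, every call has parameter $\tO(n/\e^2)$.
\end{proof}

The lower bound will need the following variant.

\begin{lemma}\label{lem:viaprune}
A simultaneous $\e$-spectral sparsifier for $\cM$ with $\tO(n/\e^2)$ edges can be computed in time $\tO(n+m)$ plus $\tO(1)$ calls to \Supp\ with parameter $\tO(n)$ and to \Prune\ with parameter $\tO(n/\e^2)$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:critical}(b) with $\eta=\eta_*$ in every round. Then $|E_+|\le U$ for a known bound $U=\tO(n/\e^2)$. Stop when $|E|\le2U+n$. As above, there are $O(\log n)$ rounds and the errors sum to at most $\e/2$.
\end{proof}

\subsection{Running Times}

\begin{lemma}\label{lem:complete}
If $M$ has at most $r$ vertices, then \Supp\ and \Prune\ for $M$ can each be solved by one call to the same problem for $K_r$, on at most $n+r$ vertices, and $O(n^2)$ additional time.
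\end{lemma}

\begin{proof}
Join $u\in V_i$ and $v\in V_j$, $i\ne j$, if all edges that $M$ requires between $i$ and $j$ are present between $u$ and $v$. If there are fewer than $r$ classes, add singleton classes joined to everything else. The transversals of the two graphs correspond bijectively. An original edge is active exactly when its endpoints form an active edge of the new graph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:times}]
If $m\le n/\e^2$ we return $G$. So we may assume that all calls have parameter $t=\tO(m)$. It remains to bound $T_M$. Antiparallel edges of $M$ are handled by first intersecting the two corresponding edge classes.

1. Two sweeps of semijoins along a tree decomposition remove every table entry that does not extend to a transversal~\cite{Yan81}. The tables have size $O(m)$ for a tree and $O(n^{k+1})$ for treewidth $k$.

2. The transversals are the answers to a full conjunctive query. They can be listed in time $\tO(m^{\sigma}+t)$~\cite{ANS24}, and $\sigma\ge1$. The $r$-cycle has submodular width $2-1/\lceil r/2\rceil$~\cite{FKZ23}.

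3. Trees are covered by item 1. For triangles we follow~\cite{AYZ97}. List the triangles that contain a vertex of degree at most $\Delta$, in time $\tO(m\Delta)$. Find the active edges among the other $O(m/\Delta)$ vertices by matrix multiplication. Take $\Delta=m^{(\omega-1)/(\omega+1)}$.

4. By Lemma~\ref{lem:complete} we may take $M=K_r$. As in~\cite{NP85,EG04}, divide the classes into groups of sizes $a,b,c$, and form a tripartite graph on the partial transversals of the three groups. Three rectangular matrix products find all its edges that lie in a triangle. Any two classes lie in the union of two groups, so this determines the active edges. For balanced $a,b,c$, each product splits into $n^{r\bmod3}$ square products of dimension $n^{\lfloor r/3\rfloor}$.

5. A quantum algorithm lists $t$ triangles in time $\tO(m+m^{3/4}t^{1/2})$~\cite{JP26}. Take $t=\tO(n/\e^2)$.
\end{proof}

\section{Finding critical edges without counting}\label{sec:critical}

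In this section ``with high probability'' means with probability at least $1-N^{-c}$. This permits union bounds over all tuples of vertices and all calls.

\subsection{Basic Definitions}

Fix an integer $h=O(\log N)$ with $2^h\ge n$. A \emph{multiplier} is a random variable $X\in\{1,2,4,\dots,2^h\}$ with $\Pr[X\ge2^j]=2^{-j}$ for $0\le j\le h$. It satisfies $\E X=1+h/2$ and
\begin{equation}\label{eq:mult}
\Pr[X\ge z]\le\frac1z\quad(z>0),\qquad \Pr[X\ge z]\ge\min\Big\{1,\frac1{2z}\Big\}\quad(0<z\le2^h).
\end{equation}

\begin{lemma}\label{lem:median}
Let $y_v$ be at most $n$ nonnegative numbers with sum $y$. Let $J$ be odd, and let the $X_{v,k}$ be independent multipliers. With probability at least $1-e^{-J/18}$,
\[
y/8\le\med_{k\in[J]}\ \max_v\ X_{v,k}\,y_v\le8y .
\]
\end{lemma}

\begin{proof}
Assume $y>0$ and fix $k$. By~\eqref{eq:mult} and a union bound, the maximum exceeds $8y$ with probability at most $1/8$. The terms with $y_v\ge y/(2n)$ sum to at least $y/2$. Each of them satisfies $X_{v,k}y_v\ge y/8$ with probability at least $\min\{1,4y_v/y\}$. So the maximum is below $y/8$ with probability at most $e^{-2}$. Since $1/8+e^{-2}<1/3$, Hoeffding's inequality completes the proof.
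\end{proof}

Fix an edge $f_0\in F$, and number the vertices of $M$ so that $f_0=(1,2)$. The \emph{root} of an embedding $\phi$ is the edge $\phi(f_0)$.

\begin{lemma}\label{lem:local}
Let $H$ be an $M$-colored graph, $t\ge n$ and $q=\tO(1)$. In time $\tO(n+m)$ plus $\tO(1)$ calls to \Supp\ with parameter $t$ on subgraphs of $H$, one can compute a set of $\tO(m)$ transversals of $H$ with the following property. If $H$ has at most $t$ transversals, then with high probability the set contains every transversal whose root is the root of at most $q$ transversals.
\end{lemma}

\begin{proof}
Keep each vertex of $V_3\cup\dots\cup V_r$ independently with probability $1/(2q)$. For each $i\ge3$ and each bit position, call \Supp\ on the sample with $V_i$ restricted to the vertices whose name has a $1$ in that position. For each edge $e$ of type $f_0$, the answers spell out a name in every class $i\ge3$. Keep the resulting tuple if it is a transversal.

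Suppose the promise holds. If $\phi$ is the only surviving transversal with root $e$, then the answers for $e$ spell out $\phi$. Now let $\phi$ be as in the statement. It survives with probability at least $(2q)^{-r}$. Given this, each other transversal with the same root survives with probability at most $1/(2q)$. So $\phi$ is found with probability at least $(2q)^{-r}/2$. Repeat $O((2q)^r\log N)$ times.
\end{proof}

\subsection{Estimating the degrees of heavy edges}

For each $f\in F$ let $\mu_f:E\to[N^{-O(1)},N^{O(1)}]$ be a weight function. Put
\[
\mu(\phi)=\prod_{f\in F}\mu_f(\phi(f)),\qquad Z=\sum_\phi\mu(\phi),\qquad D(e)=\sum_{\phi:\,\phi(f_0)=e}\mu(\phi).
\]
Given $t\ge n$, call $e$ \emph{heavy} if $D(e)\ge Z/t$ and $D(e)>0$. The algorithm is not given $Z$.

\begin{lemma}\label{lem:heavy}
There is a constant $C$, depending only on $r$, for which the following hold with high probability. Both algorithms use $\tO(n+m)$ time outside the calls.
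\begin{enumerate}
\item[(a)] With $\tO(1)$ calls to \Supp\ with parameter $\tO(t)$, one can compute numbers $\widehat D(e)$ such that $\widehat D(e)\le CD(e)$ for all edges and $\widehat D(e)\ge D(e)$ for all heavy edges.
\item[(b)] With $\tO(1)$ calls to \Prune\ with parameter $\tO(t)$, one can find $\tO(t)$ edges that include all heavy edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that all values of the $\mu_f$ are powers of two. Rounding them down changes $D$ and $Z$ by a factor of at most $2^s$, which we absorb by multiplying $t$ and $\widehat D$ by $2^s$. We describe one trial; the algorithm performs $O(\log N)$ independent trials.

\emph{Coloring.} Color the vertices uniformly at random with $[r]$. Let $H$ be the $M$-colored graph formed by the edges whose pair of colors lies in $F$. Let $D_H(e)\le D(e)$ be the total $\mu$-weight of the transversals of $H$ with root $e$. Then $\E D_H(e)=r^{-r}D(e)$. With $\delta=r^{-r}/2$ it follows that
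\begin{equation}\label{eq:color}
\Pr[D_H(e)\ge\delta D(e)]\ge\delta .
\end{equation}

\emph{The estimator.} Take an odd $J=\Theta(\log N)$. Draw independent multipliers $X_{v,k}$ for $v\in V_3\cup\dots\cup V_r$ and $k\in[J]$. Let $\cT$ be a set of transversals, written as tuples. Define $\est_\cT(v_1,\dots,v_r)$ to be the $\mu$-weight of the tuple if it belongs to $\cT$, and $0$ otherwise. For $i=r,\dots,3$ define
\[
\est_\cT(v_1,\dots,v_{i-1})=\med_{k\in[J]}\ \max_{v\in V_i}\ X_{v,k}\,\est_\cT(v_1,\dots,v_{i-1},v).
\]
This defines $\est_\cT(e)$ for each edge $e=(v_1,v_2)$ of type $f_0$ in $H$. For other edges we set it to $0$. The estimator is monotone in $\cT$. Its nonzero values can be computed in time $\tO(|\cT|)$ from a prefix tree of $\cT$.

Write $\est_*$ when $\cT$ is the set of all transversals. The values of $\est_*$ on tuples of length $i$ depend only on the multipliers in $V_{i+1},\dots,V_r$. Condition on these multipliers and apply Lemma~\ref{lem:median} to those in $V_i$, for $i=r,\dots,3$ in turn. A union bound over all tuples shows that, with high probability,
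\begin{equation}\label{eq:est}
8^{-r}D_H(e)\le\est_*(e)\le8^rD_H(e)\qquad\text{for all }e.
\end{equation}

\emph{Only high scores matter.} Let $X_v=\max_kX_{v,k}$. The \emph{score} of a transversal is $Y(\phi)=\mu(\phi)\prod_{i\ge3}X_{\phi(i)}$. Multiplication by a positive number commutes with medians and maxima. Hence, writing $\phi=(v_1,\dots,v_r)$,
\[
\est_\cT(e)=\med_{k_3}\max_{v_3}\cdots\med_{k_r}\max_{v_r}\ \Big(\mathbf 1[\phi\in\cT]\,\mu(\phi)\prod_{i\ge3}X_{v_i,k_i}\Big).
\]
For $\theta>0$, whether this is at least $\theta$ depends only on which of the innermost terms are at least $\theta$. Each such term is at most $Y(\phi)$. We conclude:
\begin{itemize}
\item[$(*)$] If $\est_*(e)\ge\theta$, and $\cT$ contains every transversal with root $e$ and score at least $\theta$, then $\est_\cT(e)\ge\theta$.
\end{itemize}

\emph{Listing the high scores.} A \emph{profile} prescribes a value of $\mu_f$ for each $f\in F$ and a value of $X_v$ for each class $i\ge3$. There are $\tO(1)$ profiles. For a profile $\pi$, let $H_\pi$ be the subgraph of $H$ that keeps only the edges and vertices with the prescribed values. Every transversal of $H$ lies in exactly one $H_\pi$, and all transversals of one $H_\pi$ have the same score.

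Let $\kappa=J(1+h/2)\ge\E X_v$ and $q=\lceil8(8\kappa)^r/\delta^2\rceil=\tO(1)$. Apply Lemma~\ref{lem:local} to every $H_\pi$, with parameters $qt$ and $q$. Let $\cT$ be the union of the results. The trial returns $(8^r/\delta)\est_\cT(e)$ for each edge $e$, and $\widehat D(e)$ is the maximum over the trials.

\emph{Correctness.} The set $\cT$ always consists of true transversals. So monotonicity and~\eqref{eq:est} give $\widehat D(e)\le(64^r/\delta)D(e)$, whether or not the calls satisfy their promise.

Now fix a heavy edge $e$ and put $\theta=8^{-r}\delta D(e)$. Given the coloring, each transversal satisfies $\Pr[Y(\phi)\ge\theta]\le\kappa^r\mu(\phi)/\theta$. So the expected number of transversals with score at least $\theta$ is at most $\kappa^rZ/\theta\le(8\kappa)^rt/\delta$. The expected number of those with root $e$ is at most $(8\kappa)^r/\delta$. By Markov's inequality, these numbers exceed $qt$ and $q$, respectively, with probability at most $\delta/8$ each. Together with~\eqref{eq:color} and~\eqref{eq:est}, this shows that the following hold simultaneously with probability at least $\delta/2$:
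\begin{enumerate}
\item[(i)] $\est_*(e)\ge\theta$;
\item[(ii)] at most $qt$ transversals have score at least $\theta$, and at most $q$ of them have root $e$.
\end{enumerate}
With high probability some trial satisfies both. In that trial, let $\phi$ have root $e$ and score at least $\theta$, and let $H_\pi$ contain $\phi$. By (ii), $H_\pi$ has at most $qt$ transversals, and at most $q$ of them have root $e$. So Lemma~\ref{lem:local} finds $\phi$. By (i) and $(*)$ we get $\est_\cT(e)\ge\theta$, that is, $\widehat D(e)\ge D(e)$. This proves (a).

For (b), call \Prune\ with parameter $qt$ on every $H_\pi$ in every trial, and return the union of the answers. In a trial satisfying (i), some transversal with root $e$ has score at least $\theta$. By (ii), the graph $H_\pi$ containing it satisfies the promise. The edge $e$ is active there and is therefore returned.
\end{proof}

\subsection{Estimating the resistances}

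\begin{lemma}\label{lem:res}
There is a constant $C_0$, depending only on $r$, with the following property. In time $\tO(n+m)$ plus $\tO(1)$ calls to \Supp\ with parameter $\tO(n)$, one can compute with high probability numbers $\widetilde R(e)\in[R(e),C_0R(e)]$ for all $e\in E$.
\end{lemma}

\begin{proof}
Let $K_\lambda=L+\lambda I$ and $R_\lambda(e)=b_e^\top K_\lambda^{-1}b_e$. Let $\lambda_0$ be the least number of the form $2^jn^{-2}$ that is at least $2sn^rW^s$. Then $\lambda_0\ge\|L\|$. For $n^{-2}\le\lambda\le\lambda_0$ we have
\[
1/\lambda_0\le R_\lambda(e)\le2/\lambda .
\]
Take $h$ with $2^h\ge\lambda_0$. Put $C_1=sC$, with $C\ge1$ from Lemma~\ref{lem:heavy}, and $C_0=96C_1$.

We compute estimates in $[R_\lambda,C_0R_\lambda]$ for $\lambda=\lambda_0,\lambda_0/2,\dots,n^{-2}$. For $\lambda_0$ the constant $2/\lambda_0$ works. Since $R_{2\lambda}\le R_\lambda\le2R_{2\lambda}$, doubling the estimates for $2\lambda$ gives numbers $\bar R$ with $R_\lambda\le\bar R\le2C_0R_\lambda$. We must reduce the factor $2C_0$ to $C_0$.

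\emph{One sample.} Let $\beta=\Theta(\log N)$ be large enough. Draw an independent multiplier $X_e$ for each edge, and put
\[
A(e)=\beta\,a(e)\bar R(e)X_e .
\]
The trace identity~\eqref{eq:trace} also holds for $K_\lambda$, so $\E\sum_eA(e)\le2C_0\beta n(1+h/2)$. Let $t=\tO(n)$ be $2s$ times this bound. Call the sample \emph{good} if $\sum_eA(e)\le t/s$. This has probability at least $1/2$.

For each $f\in F$, apply Lemma~\ref{lem:heavy}(a) with root $f$ and parameter $t$. Use the weights $\mu_f(e)=\beta w(e)\bar R(e)X_e$ and $\mu_{f'}=w$ for $f'\ne f$. Call the resulting degrees $D_f$; they satisfy $\sum_fD_f(e)=A(e)$. Put $\widehat A(e)=s\max_f\widehat D_f(e)$. Then $\widehat A\le C_1A$ with high probability.

Suppose the sample is good and $A(e)\ge1$. The largest $D_f(e)$ is at least $A(e)/s\ge1/s$, while the total weight in that application is at most $t/s$. So $e$ is heavy there, and $\widehat A(e)\ge A(e)$.

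Define the nondecreasing function
\[
\psi_e(z)=\mathbf 1[z\ge1]\,\frac{\max\{z/X_e,\,1\}}{\beta\bar R(e)} .
\]
The sample produces the matrix $\widehat K=\lambda I+\sum_e\psi_e(\widehat A(e))\,b_eb_e^\top$.

\emph{Comparison with independent sampling.} For $\gamma\in\{1,C_1\}$ let
\[
K^{(\gamma)}=\lambda I+\sum_e\psi_e(\gamma A(e))\,b_eb_e^\top .
\]
By monotonicity, $\widehat K\preceq K^{(C_1)}$ for every sample, and $\widehat K\succeq K^{(1)}$ for a good sample.

Edges with $a(e)=0$ contribute nothing. For the others put $p_e=\min\{1,\gamma\beta a(e)\bar R(e)\}$, so that $p_e\ge2^{-h}$. Then
\[
\psi_e(\gamma A(e))=\mathbf 1[X_e\ge1/p_e]\,\gamma a(e)/p_e .
\]
These variables are independent. By~\eqref{eq:mult}, their means lie between $\gamma a(e)/2$ and $\gamma a(e)$. Hence $K_\lambda/2\preceq\E K^{(\gamma)}\preceq\gamma K_\lambda$.

Conjugate by $K_\lambda^{-1/2}$. A summand with $p_e<1$ then has norm at most $R_\lambda(e)/(\beta\bar R(e))\le1/\beta$. The other summands are deterministic and can be split into pieces of this norm. Lemma~\ref{lem:matrix}(b) gives $K_\lambda/4\preceq K^{(\gamma)}\preceq2\gamma K_\lambda$ with high probability.

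\emph{Averaging.} Let $\widetilde K$ be the average of $\widehat K$ over $\Theta(\log N)$ independent samples. With high probability at least a third of them are good, so
\[
K_\lambda/12\preceq\widetilde K\preceq2C_1K_\lambda .
\]
The matrix $\widetilde K$ is $\lambda I$ plus the Laplacian of a known graph with at most $m$ edges. Thus $b_e^\top\widetilde K^{-1}b_e$ is an effective resistance in that graph with one extra vertex, joined to all others by edges of weight $\lambda$. Lemma~\ref{lem:ss} estimates all these resistances within a factor $2$. Multiplying the estimates by $4C_1$ gives numbers in $[R_\lambda,96C_1R_\lambda]$, as required. There are $O(\log N)$ values of $\lambda$.
\end{proof}

\subsection{Correctness of \textsc{FindCritical}}

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
Compute $\widetilde R$ by Lemma~\ref{lem:res}. For each pair $(f_0,f_1)\in F^2$, take the root $f_0$ and the weights $\mu_{f_1}=w\widetilde R$ and $\mu_f=w$ for $f\ne f_1$. Call the resulting degrees $D_{f_0,f_1}$. By~\eqref{eq:trace} the total weight is at most $C_0n$. By Definition~\ref{def:imp},
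\[
\tau(e)\le\sum_{f_0,f_1}D_{f_0,f_1}(e).
\]
So an $\eta$-critical edge has $D_{f_0,f_1}(e)\ge\eta/s^2$ for some pair. It is heavy for that pair with $t=C_0s^2n/\eta$.

For (a), apply Lemma~\ref{lem:heavy}(a) and return the edges with $\widehat D_{f_0,f_1}(e)\ge\eta/s^2$ for some pair. Since $\sum_e\widehat D_{f_0,f_1}(e)\le CC_0n$, there are $O(n/\eta)$ of them. For (b), return the union of the sets given by Lemma~\ref{lem:heavy}(b).
\end{proof}

\section{Lower Bound}\label{sec:lower}

\subsection{Overview}

In this section all input graphs are unweighted and $M$ is a core. We use the core property only through the following observation.

\emph{In an $M$-colored graph, the instances of $M$ correspond bijectively to the transversals.} Indeed, an embedding followed by the coloring is an endomorphism of $M$, and hence an automorphism $\alpha$. Composing the embedding with $\alpha^{-1}$ gives the unique transversal with the same image. The observation also applies to sparsifiers of a colored graph, since they are subgraphs.

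We first treat $t=\tO(n)$, and then use that case to handle all $t$. A \emph{twin} of a vertex is a new vertex in the same class that inherits its edges, except as specified.

\subsection{Constant Accuracy}

\begin{lemma}\label{lem:contract}
\begin{enumerate}
\item[(a)] \Verts\ reduces to \Spar\ with $\e=1/2$.
\item[(b)] \List\ with $t=n$ reduces to \Prune.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the vertices of $M$ so that each set $[i]$ induces a connected subgraph. Any vertex of $M$ can be chosen as the first. An \emph{$i$-prefix} is a tuple in $V_1\times\dots\times V_i$ that has all the edges required by $M$ on $[i]$.

For a set $A$ of $i$-prefixes, define an $M$-colored graph $H[A]$ as follows. Its class $j$ is $A\times\{j\}$ for $j\le i$, and $V_j$ for $j>i$. For $(j,k)\in F$ with $j,k\le i$, the edges of type $(j,k)$ go from $(p,j)$ to $(p,k)$, for $p\in A$. The vertex $(p,j)$ inherits the edges between $p_j$ and $V_{i+1}\cup\dots\cup V_r$. The edges among these last classes are unchanged.

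Since $[i]$ is connected, a transversal of $H[A]$ uses the same $p\in A$ in its first $i$ classes. So the transversals of $H[A]$ correspond bijectively to the transversals of $H$ that begin with a member of $A$. The graph $H[A]$ has at most $n+r|A|$ vertices.

Start with $A_1=V_1$. Given $A_i$ with $i<r$, we will compute a set $P_i$ of $\tO(n)$ edges of $H[A_i]$. Fix an edge $f$ of $M$ between $[i]$ and $i+1$, in either direction. Each edge of type $f$ in $P_i$ names a pair $(p,v)\in A_i\times V_{i+1}$. Let $A_{i+1}$ consist of the named pairs that are $(i+1)$-prefixes. Then $|A_{i+1}|=\tO(n)$. If a transversal of $H[A_i]$ has all its edges in $P_i$, the corresponding transversal of $H$ begins with a member of $A_{i+1}$. The final set $A_r$ consists of transversals.

For (a), let $P_i$ be the edge set of a $1/2$-cut sparsifier of $H[A_i]$. Suppose a transversal of $H$ begins with $p\in A_i$. Then the singleton cut $\{(p,1)\}$ has positive value in $H[A_i]$, and hence in the sparsifier. So some transversal through $(p,1)$ has all its edges in $P_i$. Therefore a transversal of $H$ through $p_1$ begins with a member of $A_{i+1}$. By induction, the first coordinates of $A_r$ are exactly the vertices of $V_1$ that lie in a transversal. Repeat with each vertex of $M$ as the first.

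For (b), the graph $H[A_i]$ has at most $n$ transversals. Let $P_i$ be the answer of \Prune, with parameter $\tO(n)$. By induction every transversal of $H$ begins with a member of $A_i$. So $A_r$ is the set of all transversals.
\end{proof}

\begin{lemma}\label{lem:refine}
\Supp\ with $t=n$ reduces to \Verts.
\end{lemma}

\begin{proof}
Fix $f=(i,j)\in F$, and name the vertices by binary strings of length $\ell=\lceil\log_2n\rceil$. Let $B_k$ be the set of pairs $(u,z)$ such that $z$ has $k$ bits and begins the name of some $v$ for which $(u,v)$ is an active edge of type $f$. The promise gives $|B_k|\le n$. One call to \Verts\ finds $B_0$.

Given $B_k$, replace $V_i$ by twins $(u,z0)$ and $(u,z1)$ of $u$, for all $(u,z)\in B_k$. The twin $(u,z')$ keeps an edge of type $f$ only if the name of its other endpoint begins with $z'$. This twin lies in a transversal exactly when $(u,z')\in B_{k+1}$. So one call on at most $3n$ vertices finds $B_{k+1}$. Finally, $B_\ell$ is the set of active edges of type $f$.
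\end{proof}

\subsection{Arbitrary Accuracy}

\begin{lemma}\label{lem:rigid}
Let $H$ be an $M$-colored graph and $f=(i,j)\in F$. Suppose each vertex of $V_i$ has at most $\Delta$ active edges of type $f$. Let $H'$ be an $(M,\e)$-cut sparsifier of $H$ with $\e=1/(34\sqrt\Delta)$. Then at least half of the transversals of $H$ have their edge of type $f$ in $H'$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of transversals of $H$. For $u\in V_i$ and $v\in V_j$, let $c_{uv}$ and $c'_{uv}$ be the weight of the transversals through $u$ and $v$ in $H$ and in $H'$. Put $\xi=c-c'$. For $S\subseteq V_i$ and $S'\subseteq V_j$,
\[
\Val_{M,H}(S)+\Val_{M,H}(S')-\Val_{M,H}(S\cup S')=\gamma\sum_{u\in S,\,v\in S'}c_{uv},
\]
where $\gamma=1$ if $r\ge3$ and $\gamma=2$ if $r=2$. The same identity holds for $H'$ and $c'$. Every cut of $H$ has value at most $Z$, so $|\sum_{S\times S'}\xi_{uv}|\le3\e Z$.

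It follows that $|\sum_{u,v}y_uz_v\xi_{uv}|\le12\e Z$ for all sign vectors $y$ and $z$. Choose $z$ uniformly at random, and then choose $y$ to maximize the sum. Khintchine's inequality (Lemma~\ref{lem:khin}) gives
\[
\sum_u\Big(\sum_v\xi_{uv}^2\Big)^{1/2}\le\sqrt2\;\E\sum_u\Big|\sum_vz_v\xi_{uv}\Big|\le17\e Z .
\]
If an active edge $(u,v)$ of type $f$ is missing from $H'$, then $\xi_{uv}=c_{uv}$. There are at most $\Delta$ such edges at each $u$. By Cauchy--Schwarz, the number of transversals that use one of them is at most $\sqrt\Delta\cdot17\e Z=Z/2$.
\end{proof}

\begin{lemma}\label{lem:prune}
For every $t\ge n$, \Prune\ reduces to \Spar.
\end{lemma}

\begin{proof}
We may assume $t\le n^2$. By Lemma~\ref{lem:contract}(a) we may call \Verts. Fix $f=(i,j)\in F$; we will cover the active edges of type $f$. Let $\nu(u)$ be the number of such edges at $u\in V_i$, so that $\sum_u\nu(u)\le t$.

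\emph{Estimating $\nu$.} Keep each vertex of $V_j$ independently with probability $2^{-k}$. Then $u$ lies in a transversal with probability $p_k(u)=1-(1-2^{-k})^{\nu(u)}$. For each $0\le k\le\lceil\log_2n\rceil+2$, estimate all $p_k(u)$ within $\pm0.1$ by $O(\log n)$ calls to \Verts. Let $\widehat\nu(u)=2^k$ for the least $k$ whose estimate is at most $1/2$. Such a $k$ exists, because $p_k(u)\le1/4$ for the largest $k$.

For this $k$ we have $p_k(u)\le0.6$, which gives $\nu(u)\le2^k$. If $k>0$, we also have $0.4\le p_{k-1}(u)\le2^{1-k}\nu(u)$. Hence
\[
\nu(u)\le\widehat\nu(u)\le5\nu(u)+1 .
\]

\emph{Splitting vertices.} Let $d=t/n$. Replace each $u\in V_i$ by $\lceil\widehat\nu(u)/d\rceil$ twins. Give each edge of type $f$ at $u$ to one twin, chosen uniformly and independently. The new graph has at most $8n$ vertices. Its transversals, and its active edges of type $f$, correspond bijectively to the original ones. Each twin receives at most $d$ active edges of type $f$ in expectation. With high probability every twin receives at most $\Delta=O(d\log n)$.

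\emph{Collecting edges.} Compute a sparsifier of the new graph with $\e=1/(34\sqrt\Delta)$. This call has parameter $O(n\Delta)=\tO(t)$. Output the edges of type $f$ of the sparsifier, and delete them from the graph. By Lemma~\ref{lem:rigid}, at least half of the transversals disappear. After $\lceil\log_2t\rceil+1$ repetitions none remains.

A transversal disappears only when its edge of type $f$ is deleted. So all active edges of type $f$ have been output, and the output has $\tO(t)$ edges. Repeat for every $f\in F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $A\le B$ if $A$ reduces to $B$. For (b), adding isolated vertices turns a search problem with $t=\tO(n)$ into one with $t=n$. Lemma~\ref{lem:contract}(a), Theorem~\ref{thm:main} and Lemma~\ref{lem:refine} give, in this order,
\[
\Verts\le\Spar\le\Supp\le\Verts .
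\]
Moreover $\Supp\le\List\le\Prune\le\Supp$. The middle reduction is Lemma~\ref{lem:contract}(b), and the other two are immediate.

For (a), Lemma~\ref{lem:prune} gives $\Prune\le\Spar$. Conversely, Lemma~\ref{lem:viaprune} solves \Spar\ by calls to \Prune\ and calls to \Supp\ with parameter $\tO(n)$. By (b), the latter reduce to \Prune\ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cliques}]
A simultaneous sparsifier is in particular a sparsifier for the core $K_r$, so Theorem~\ref{thm:lower} gives one direction. For the other, use Lemma~\ref{lem:viaprune}, and turn each of its calls into a call for $K_r$ by Lemma~\ref{lem:complete}. Theorem~\ref{thm:lower}(b) reduces the calls with parameter $\tO(n)$ to \Prune\ or to \Verts, as needed.

Finally, the $r$-partite clique problems are special cases of those on general graphs. The general ones reduce to them by taking $r$ copies of the vertex set, which multiplies the number of cliques by $r!$.
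\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
For a subgraph on $n'$ vertices, take the union of the edge sets of $O(\log n)$ independently computed $1/2$-sparsifiers, discarding oversized answers. The union has at most $\Lambda n'$ edges, for some $\Lambda=\tO(1)$. With high probability it has the same vertices in $r$-cliques as the subgraph, because singleton cuts are preserved.

Suppose the current graph has $m'$ edges. List by brute force the cliques through vertices of degree at most $4\Lambda$, and mark all vertices of these cliques. Delete the vertices of degree at most $4\Lambda$. At most $m'/(2\Lambda)$ vertices remain. Replace the remaining graph by the union described above, which has at most $m'/2$ edges.

This step preserves the set of vertices that are marked or lie in a clique. After $O(\log n)$ steps no edges remain, and the marked vertices are the answer.
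\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ANS24} M. Abo Khamis, H. Q. Ngo, D. Suciu. PANDA: Query evaluation in submodular width. arXiv:2402.02001.
\bibitem{AMM22} R. Addanki, A. McGregor, C. Musco. Non-adaptive edge counting and sampling via bipartite independent set queries. ESA 2022.
\bibitem{AYZ95} N. Alon, R. Yuster, U. Zwick. Color-coding. J. ACM, 1995.
\bibitem{AYZ97} N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. Algorithmica, 1997.
\bibitem{ACK16} A. Andoni, J. Chen, R. Krauthgamer, B. Qin, D. Woodruff, Q. Zhang. On sketching quadratic forms. ITCS 2016.
\bibitem{AKO11} A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision sampling. FOCS 2011.
\bibitem{BST19} N. Bansal, O. Svensson, L. Trevisan. New notions and constructions of sparsification for graphs and hypergraphs. FOCS 2019.
\bibitem{BGL16} A. Benson, D. Gleich, J. Leskovec. Higher-order organization of complex networks. Science, 2016.
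\bibitem{CKST19} C. Carlson, A. Kolla, N. Srivastava, L. Trevisan. Optimal lower bounds for sketching graph cuts. SODA 2019.
\bibitem{Coh97} E. Cohen. Size-estimation framework with applications to transitive closure and reachability. JCSS, 1997.
\bibitem{DLM22} H. Dell, J. Lapinskas, K. Meeks. Approximately counting and sampling small witnesses using a colorful decision oracle. SIAM J. Comput., 2022.
\bibitem{DKPV20} L. Duraj, K. Kleiner, A. Polak, V. Vassilevska Williams. Equivalences between triangle and range query problems. SODA 2020.
\bibitem{EG04} F. Eisenbrand, F. Grandoni. On the complexity of fixed parameter clique and dominating set. Theoret. Comput. Sci., 2004.
\bibitem{FKZ23} A. Z. Fan, P. Koutris, H. Zhao. The fine-grained complexity of Boolean conjunctive queries and sum-product problems. arXiv:2304.14557.
\bibitem{JP26} S. Jiang, P. Peng. Quantum algorithms for triangle cut sparsification. arXiv:2606.06287.
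\bibitem{KLM17} M. Kapralov, Y. T. Lee, C. Musco, C. Musco, A. Sidford. Single pass spectral sparsification in dynamic streams. SIAM J. Comput., 2017.
\bibitem{KMS22} M. Kapralov, M. Makarov, S. Silwal, C. Sohler, J. Tardos. Motif cut sparsifiers. FOCS 2022; arXiv:2204.09951.
\bibitem{LeG12} F. Le Gall. Faster algorithms for rectangular matrix multiplication. FOCS 2012.
\bibitem{LMP13} M. Li, G. Miller, R. Peng. Iterative row sampling. FOCS 2013.
\bibitem{Mar10} D. Marx. Can you beat treewidth? Theory of Computing, 2010.
\bibitem{NP85} J. Ne\v{s}et\v{r}il, S. Poljak. On the complexity of the subgraph problem. Comment. Math. Univ. Carolin., 1985.
\bibitem{Ope26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.
\bibitem{Sei95} R. Seidel. On the all-pairs-shortest-path problem in unweighted undirected graphs. JCSS, 1995.
\bibitem{SS11} D. Spielman, N. Srivastava. Graph sparsification by effective resistances. SIAM J. Comput., 2011.
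\bibitem{Sza76} S. Szarek. On the best constants in the Khinchin inequality. Studia Math., 1976.
\bibitem{Tro15} J. Tropp. An introduction to matrix concentration inequalities. Found. Trends Mach. Learn., 2015.
\bibitem{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Yan81} M. Yannakakis. Algorithms for acyclic database schemes. VLDB 1981.
\end{thebibliography}

\appendix
\section{Auxiliary Lemmas}\label{app}

\begin{lemma}[Talagrand's comparison; {\cite[Theorems 8.5.5 and 8.6.1]{Ver18}}]\label{lem:talagrand}
Let $(\Gamma_x)_{x\in B}$ be a centered Gaussian process, and let $d(x,x')^2=\E(\Gamma_x-\Gamma_{x'})^2$. Suppose that a separable centered process $(\Phi_x)_{x\in B}$ satisfies
\[
\Pr[|\Phi_x-\Phi_{x'}|>u]\le2\exp\big(-u^2/(\kappa^2d(x,x')^2)\big)
\]
for all $x,x'\in B$ and $u>0$. Then, for every $u>0$, with probability at least $1-2e^{-u^2}$,
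\[
\sup_{x,x'\in B}|\Phi_x-\Phi_{x'}|\le O(\kappa)\Big(\E\sup_{x\in B}\Gamma_x+u\operatorname{diam}(B,d)\Big).
\]
\end{lemma}

\begin{lemma}[{\cite[Theorems 4.1.1 and 5.1.1]{Tro15}}]\label{lem:matrix}
All matrices below are symmetric and $n\times n$.
\begin{enumerate}
\item[(a)] For fixed matrices $A_k$ and independent standard Gaussians $g_k$,
\[
\E\Big\|\sum_kg_kA_k\Big\|\le\Big(2\Big\|\sum_kA_k^2\Big\|\ln2n\Big)^{1/2}.
\]
\item[(b)] Let $S$ be a sum of independent positive semidefinite matrices, each of norm at most $1/\beta$. If $I/2\preceq\E S\preceq\gamma I$ with $\gamma\ge1$, then $I/4\preceq S\preceq2\gamma I$ with probability at least $1-2ne^{-\beta/16}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{SS11}]\label{lem:ss}
Let an undirected connected graph have $n$ vertices, $O(n+m)$ edges and weights in $[N^{-O(1)},N^{O(1)}]$. The effective resistances between $m$ given pairs of vertices can be estimated within a factor $2$ in time $\tO(n+m)$, with probability at least $1-N^{-c}$.
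\end{lemma}

\begin{lemma}[Khintchine's inequality; \cite{Sza76}]\label{lem:khin}
For real numbers $\xi_v$ and independent uniform signs $z_v$, we have $\E|\sum_vz_v\xi_v|\ge(\frac12\sum_v\xi_v^2)^{1/2}$.
\end{lemma}

\end{document}
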